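\documentclass[10pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathbb J}
\newcommand{\B}{\mathbb B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fL}{\mathfrak L}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
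\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}

\title{The exact Galois level\\ of $p$-adic families of Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Lie algebra of the Galois image on the formal neighbourhood of a classical point of small slope of the Siegel eigenvariety, in every genus, assuming only that the standard Galois representation of the point is irreducible. It is generated by the monodromy group of the point and the Sen operator. The Galois level at such a point is therefore an explicit non-zero homogeneous ideal in the weight variables. In genus $2$ we show, with no $\Z_p$-regularity assumption, that the Galois level of a finite slope family lies between the symmetric cube congruence ideal and its square. It equals the square along the curves of symmetric cube lifts, outside a finite set. At isolated classical lifts it equals the congruence ideal itself.
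\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hida showed, under mild assumptions, that the Galois image of a non-CM ordinary family of modular forms contains a congruence subgroup, and that the level of this subgroup detects congruences with forms coming from smaller groups \cite{Hi}. His work was refined by Lang \cite{La}. It was carried over to ordinary Siegel families by Hida and Tilouine \cite{HT}, and to Coleman families by Conti, Iovita and Tilouine \cite{CIT}. In dimension two there is now a purely algebraic theory \cite{Be,CLM}.

For finite slope families of genus $2$, the main theorem of Conti \cite[Theorem 9.1]{Co} says that the Lie algebra of the image contains $\fl\cdot\mathfrak{sp}_4$ for some non-zero ideal $\fl$. It assumes that the representation is $\Z_p$-regular, and residually either full or of symmetric cube type. The largest such $\fl$ is the \emph{Galois level}. Its prime divisors are compared in \cite[Theorem 16.1]{Co} with those of the ideal that cuts out the symmetric cube locus. These results concern the existence and the support of the level, and leave its value open. In this paper we compute it, by computing the Lie algebra itself.

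We use the standard Galois representation, with values in $G=\SO_{2g+1}$, and write $\fg=\Lie G$. At the weight $(k_1,\dots,k_g)$ its Sen polynomial is $X\prod_i(X^2-m_i^2)$, where $m_i=k_i-i$. For $g=2$ we have $G=\mathrm{PGSp}_4$ and $\fg=\mathfrak{sp}_4$, and symmetric cubes correspond to the principal $\PGL_2\subset G$.

We begin with genus $2$. Consider a finite slope family over a disc in weight space, as in \cite[Section 5]{Co}. Let $\Lambda_h$ be the ring of functions bounded by $1$ on the disc, and let $\J$ be the $\Lambda_h[1/p]$-algebra generated by the traces of the standard representation. As in \cite{CLM}, we measure the level in a trace ring; $\J$ is contained in the ring fixed by the self-twists that is used in \cite{Co}. Let $\fl\subset\J$ be the Galois level and $\fc\subset\J$ the symmetric cube congruence ideal (Section \ref{genus2}). We call the disc \emph{regular} if the Sen polynomial has simple roots at each of its points and separates its points. Every small enough disc around a cohomological weight is regular.

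\begin{thm}[Theorem \ref{global}]\label{A}
Suppose that the disc is regular and that the residual five-dimensional representation is absolutely irreducible.
\begin{enumerate}
\item We have $0\neq\fc^2\subset\fl\subset\fc$.
\item Suppose that the disc contains a symmetric cube weight $(2k-1,k+1)$, $k\in\Z$, and if $p\le5$ that it is small enough. Then every height one prime containing $\fc$ has multiplicity exactly $1$ in $\fc$ and exactly $2$ in $\fl$. In particular $\fl=\fc^2$ outside a finite set of points.
\end{enumerate}
\end{thm}

For $p\geq5$ the residual hypothesis covers both cases of \cite{Co}. On a disc that is not regular, part (1) remains true at the weights with simple Sen roots, over the algebra generated by the traces alone (Proposition \ref{sandwich}).

The removal of $\Z_p$-regularity matters. As formulated in \cite[Definition 4.2]{Co}, that condition asks for an element on which the eight roots take distinct residual values. The two simple roots agree on the torus of the principal $\PGL_2$, so the condition cannot hold in the residual symmetric cube case.

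The multiplicities in part (2) come from a local theorem that holds in every genus, with no residual hypothesis. Let $x$ be a \emph{good} point of the eigenvariety (Definition \ref{good}). On a domain of bounded slope, all points of sufficiently regular classical weight are good. Let $H\subset G$ be the Zariski closure of the image of $\rho_x$ and let $\fh=\Lie H$. Choose a basis in which the Hodge--Tate cocharacter of $H$ is
\[ \mu(z)=\diag(z^{m_1(x)},\dots,z^{m_g(x)},1,z^{-m_g(x)},\dots,z^{-m_1(x)}). \]
Put $K=\overline\Q_p$ and
\[ w_i=m_i-m_i(x),\qquad \widehat S=K[[w_1,\dots,w_g]],\qquad w=\diag(w_1,\dots,w_g,0,-w_g,\dots,-w_1). \]
The \emph{model algebra} $\fL(H)$ is the closed $K$-Lie subalgebra of $\fg\otimes\widehat S$ generated by $\fh$ and $\Ad(H)w$. Let $\fl(H)$ be its level. Let $\fc(H)\subset\widehat S$ be the ideal of the linear subspace defined by the condition $w\in\fh$.

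\begin{thm}[Theorem \ref{local} and Section \ref{model}]\label{B}
Let $g\ge2$ and let $x$ be a good point with $\rho_x$ absolutely irreducible. After extending scalars to $K$, the completed trace algebra at $x$ is $\widehat S$ and the Lie algebra of the Galois image over it is conjugate to $\fL(H)$. Hence the Galois level at $x$ is $\fl(H)$. Moreover:
\begin{enumerate}
\item $\fl(H)$ is non-zero and homogeneous, and $\fl(G)=\widehat S$;
\item if $H\neq G$, then $\fc(H)$ is the ideal of the locus where the representation stays in $H$, and $\fl(H)\subset\fc(H)^2$;
\item equality holds for $\PGL_2\subset\SO_5$ and for $G_2\subset\SO_7$;
\item if $H$ is the principal $\PGL_2$, then $\fl(H)$ is an explicit monomial ideal, and it does not contain $\fc(H)^N$ for any $N<(2g-1)/3$.
\end{enumerate}
\end{thm}

By (4), the formula $\fl=\fc^2$ does not extend to higher genus, even with $2$ replaced by another constant. One may still hope that it holds at every point in genus $2$. This is false too.

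\begin{thm}[Section \ref{isolated}]\label{C}
Let $f$ be a non-CM newform of weight $k\geq2$ and level prime to $p$. Suppose that the ratio of its Hecke roots $\alpha,\beta$ at $p$ is not a root of unity, and that $\rho_f|_{G_{\Q_p}}$ is not a sum of two characters. Then two of the eight $p$-stabilizations of the symmetric cube lift of $f$ are good, and there
\[ \fc_x=(w_1-2w_2),\qquad \fl_x=(w_1-2w_2)^2. \]
At the other six, $\fl_x=\fc_x=(w_1,w_2)$.
\end{thm}

Here $\fl_x$ and $\fc_x$ are the level and the congruence ideal in the completed trace algebra. So both bounds of Theorem \ref{A}(1) are attained. Two things are left open. In genus $2$ we do not evaluate the level at all of the finitely many exceptional points, beyond the formula of Lemma \ref{shape}. In genus at least $3$ our results are local.

We outline the proof of Theorem \ref{B}. Over an infinitesimal neighbourhood of $x$ the monodromy group is an extension of $H$ by a unipotent group. The nilpotent part of the Sen operator is $w$, so the Lie algebra contains $\fL(H)$. This use of Sen theory comes from \cite{CIT,Co}. The new point is the opposite inclusion. As in the weighted completions of Hain and Matsumoto \cite{HM}, an extra generator of the unipotent radical would give a non-split extension of Galois representations, and this extension would be Hodge--Tate. It inherits a filtration from the triangulation of the family. A variant of an argument of Bella\"iche and Chenevier \cite[Section 2.3]{BC} then shows that it is de Rham. This contradicts the vanishing of adjoint Selmer groups proved by Newton and Thorne \cite{NT,Th}.

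Sections 2 to 4 carry out this argument, and Section 5 studies the model algebra. Sections 6 and 7 treat genus $2$.

\medskip

\textbf{Notations.} The prime $p$ is odd, $g\geq2$ and $n=2g+1$. Galois representations are continuous representations of $G_\Sigma$, the Galois group of the maximal extension of $\Q$ unramified outside $p$, $\infty$ and the tame level. The letter $E$ denotes a finite extension of $\Q_p$ in $K$. Over a ring other than $K$, we allow $G$ to be the special orthogonal group of any non-degenerate form of rank $n$. The \emph{level} of a Lie subring $\fL\subset\fg\otimes B$ is the largest ideal $\fl$ of $B$ such that $\fg\otimes\fl\subset\fL$.

\section{Preliminaries on eigenvarieties}

\subsection{The standard Galois representation}

Let $\cD$ be the reduced cuspidal eigenvariety of genus $g$ and fixed tame level \cite{AIP}. It is equidimensional of dimension $g$ and locally finite over weight space. Classical points are always taken of weight $k_1\ge\dots\ge k_g>g$.

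We use the following standard facts. They follow from Arthur's classification \cite{Ar}, from the properties of the Galois representations attached to self-dual forms on $\GL_n$, and from interpolation; see \cite[Chapters 4 and 7]{BC} and \cite{Ta}.

\begin{itemize}
\item There is an $n$-dimensional pseudocharacter on $\cD$ interpolating the standard representations $\rho_x$, with Sen polynomial $X\prod_i(X^2-m_i^2)$. Near a point where $\rho_x$ is absolutely irreducible it is, after a finite extension of scalars, the trace of a $G$-valued representation $\rho$.
\item If $x$ is classical and $\rho_x$ is absolutely irreducible, then $\rho_x$ is attached to a self-dual, regular algebraic, cuspidal representation of $\GL_n$ over $\Q$.
\item If $x$ is classical and $p$-old, then $\rho_x$ is crystalline at $p$, and $x$ determines an ordering $(\varphi_1,\dots,\varphi_n)$ of the Frobenius eigenvalues.
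\end{itemize}

When the $\varphi_i$ are distinct, their ordering defines a flag in $D_{\rm cris}(\rho_x)$, the \emph{refinement}, and hence a triangulation. The refinement is \emph{non-critical} if it is opposite to the Hodge flag. The parameters of the triangulations at non-critical points are interpolated by characters $\delta_i\colon\Q_p^\times\to\cO(\cD)^\times$.

\begin{defin}\label{good}
A classical $p$-old point is \emph{good} if there is a homomorphism $v\colon K^\times\to\Q$ with $v(\varphi_1)<\dots<v(\varphi_n)$ and the refinement is non-critical.
\end{defin}

Suppose that the slope of $x$ is at most $h$, that its weight is classical, and that $m_g(x)$ and all the $m_i(x)-m_{i+1}(x)$ are large in terms of $h$. Then $x$ is classical by \cite{BPS}. The $v_p(\varphi_i)$ are within a bounded distance of the Hodge--Tate weights, taken in increasing order. This forces $x$ to be $p$-old and, by weak admissibility, non-critical. Thus \emph{such a point is good, with $v=v_p$}. In particular good points accumulate at every classical point.

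\subsection{Monodromy and Selmer groups}

We recall from \cite{Se} that the Sen operator of a $p$-adic representation lies in the Lie algebra of its image, tensored with $\C_p$.

\begin{lemma}\label{irr}
If $\rho_x$ is absolutely irreducible with distinct Sen weights, then $\fh$ acts irreducibly on $K^n$. In particular $\fh$ is semisimple and has trivial centralizer in $G$ and in $\fg$.
\end{lemma}

\begin{proof}
The Sen operator lies in $\fh\otimes\C_p$ and has simple eigenvalues. So the irreducible $\fh$-constituents of $K^n$ are pairwise non-isomorphic, and $H$ permutes them transitively. Their number and their common dimension are odd. Duality therefore fixes one of them, hence all of them, and so each has $0$ among its Sen weights. There is thus only one. The rest follows from Schur's lemma.
\end{proof}

\begin{lemma}\label{selmer}
Let $x$ be classical with $\rho_x$ absolutely irreducible. An extension of $G_\Sigma$-representations of the trivial representation by a direct summand of $\fg$ splits if it is de Rham at $p$.
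\end{lemma}

\begin{proof}
By \cite[Theorem A]{Th}, we have $H^1_f(F^+,\ad r)=0$ whenever $r$ is attached to a polarizable, regular algebraic, cuspidal representation of $\GL_n$ over a CM field $F$ and is irreducible on $G_{F(\mu_{p^\infty})}$. Take $F$ imaginary quadratic. Since $H^\circ$ is semisimple, it lies in the Zariski closure of $\rho_x(G_{F(\mu_{p^\infty})})$. So the theorem applies to $\rho_x|_{G_F}$.

The $G_\Q$-module $\ad r$ contains $\fg$ as a direct summand, hence $H^1_f(\Q,\fg)=0$. The local components of a cuspidal representation of $\GL_n$ are generic, so the local conditions $H^1_f$ and $H^1_g$ coincide at every finite place (see \cite[Section 1]{NT}). The lemma follows.
\end{proof}

\subsection{Triangulations over the trace algebra}

Suppose that $\rho_x$ is absolutely irreducible and that $x$ and $\rho_x$ are defined over $E$. The \emph{completed trace algebra} $\cO_x$ is the closed $E$-subalgebra of $\widehat\cO_{\cD_E,x}$ generated by the traces. It is the image of the universal deformation ring of $\rho_x$, so it is Noetherian and $\rho$ is defined over it. If $x$ is classical, Hensel's lemma applied to the Sen polynomial gives $w_i\in\cO_x$. The $w_i$ are analytically independent, because $\cD$ has dimension $g$ at $x$ and is locally finite over weight space.

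When the $\varphi_i$ are distinct, the trianguline deformations of a refined crystalline representation form a relatively representable subfunctor of all its deformations \cite[Proposition 2.3.9]{BC}. Together with Chevalley's lemma this gives the following principle.

\begin{itemize}
\item[($*$)] A deformation over a complete local Noetherian $E$-algebra is trianguline on all Artinian quotients if it becomes trianguline along a jointly injective family of maps to Artinian local algebras.
\end{itemize}

\begin{lemma}\label{tri}
Let $x$ be classical and $p$-old, with $\rho_x$ absolutely irreducible, distinct $\varphi_i$ and a non-critical refinement. Then $\rho$ is a trianguline deformation of $\rho_x$ over every Artinian quotient of $\cO_x$.
\end{lemma}

\begin{proof}
Take a small affinoid neighbourhood $X$ of $x$ in which good points are Zariski-dense. At these points and at $x$, the family is strictly trianguline with parameters $\delta_i$. By \cite[Corollary 6.3.10]{KPX} there are a proper birational map $X'\to X$ and a filtration of the pulled-back $(\varphi,\Gamma)$-module that is a triangulation near every point above $x$. By the theorem on formal functions, $\cO_x$ injects into the product of the completed local rings of $X'$ at those points. Now apply ($*$).
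\end{proof}

\section{Lie algebras of infinitesimal deformations}

Let $B$ be a finite-dimensional local $\Q_p$-algebra with maximal ideal $\fm$ and residue field $E$. It is canonically an $E$-algebra, and we put $B_K=B\otimes_EK$. Let $\tau\colon G_\Sigma\to G(B)$ be a representation. We attach to it:
\begin{itemize}
\item the $\Q_p$-Lie algebra $\fG(\tau)\subset\fg\otimes B$ of its image;
\item the $K$-span $\fL(\tau)$ of $\fG(\tau)$ in $\fg\otimes B_K$;
\item the Zariski closure $\cG$ of its image in $G(B_K)$, seen as an algebraic group over $K$.
\end{itemize}
Let $H$ be the image of $\cG$ in $G$. The kernel of $\cG\to H$ is unipotent, with Lie algebra $\fu\subset\fg\otimes\fm_K$. We assume throughout that $\fh$ acts irreducibly on $K^n$.

By Mostow's theorem \cite{Mo}, any torus of $\cG$ lies in a Levi subgroup of $\cG$. By the same theorem applied to the preimage of $H$ in $G(B_K)$, this Levi subgroup is conjugate to the constant subgroup $H$ by an element congruent to $1$. After such a conjugation
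\[ \cG=\exp(\fu)\rtimes H, \]
and we say that $\tau$ is in \emph{normal form}. We will use the following observation several times.

\begin{itemize}
\item[($**$)] If $\tau$ is in normal form and $\fu\subset\fg\otimes B'$ for a $K$-subalgebra $B'\subset B_K$, then all traces of $\tau$ lie in $B'$.
\end{itemize}

\begin{lemma}\label{span}
\begin{enumerate}
\item We have $\fL(\tau)=\Lie\cG$.
\item Suppose that $H$ is $G$ or the principal $\PGL_2$, and that $E$ is generated by the traces of $\tau\bmod\fm$. Then $\fG(\tau)$ is an $E$-vector space, so that $\fL(\tau)=\fG(\tau)\otimes_EK$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The algebra $\Lie\cG$ is the algebraic hull of $\fL(\tau)$, so the two have the same derived algebra \cite[Corollary 7.9]{Bo}. Since $\fh$ has no invariants in $\fg\otimes B_K$, the algebra $\Lie\cG$ is perfect.

(2) Let $\fs_0=\fG(\tau\bmod\fm)$. Every non-zero ideal of $\fs_0$ spans the simple algebra $\fh$, so $\fs_0$ is simple over $\Q_p$. Let $E_0$ be its centroid. The surjection $\fs_0\otimes_{\Q_p}K\to\fh$ factors through one simple factor. This identifies $E_0$ with a subfield of $E$, and $\fs_0$ with an $E_0$-form of $\fh$.

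The image of $\tau\bmod\fm$ normalizes $\fs_0$. It therefore lies in the $E_0$-points of $\Aut(\fs_0)$, which is an inner form of $H=\Aut(\fh)$. Characters of representations of an inner form are defined over its base field, so $E_0=E$.

Let $\fs$ be a Levi subalgebra of $\fG(\tau)$. It maps isomorphically onto $\fs_0$. Its $E$-span is semisimple, so it meets $\fg\otimes\fm$ trivially and also maps isomorphically onto $\fs_0$. Hence $\fs$ is an $E$-vector space. As $\fs$ has no invariants in $\fg\otimes B$, we have $\fG(\tau)=[\fs,\fG(\tau)]$, and this is an $E$-vector space.
\end{proof}

Over a complete local ring we define $\fG$ and $\fL$ as projective limits over the Artinian quotients. Extensions of scalars to $K$ are completed in the same way.

\section{Sen theory at a good point}

In this section $x$ is a good point with $\rho_x$ absolutely irreducible, and $v$ is as in Definition \ref{good}. We enlarge the coefficient field $E$ whenever necessary.

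\subsection{Almost de Rham representations}

We recall some results of Fontaine \cite{Fo}, in the form given in \cite[Sections 3.1--3.3]{BHS}. For a representation $W$ of $G_{\Q_p}$ with integral Sen weights, let
\[ D(W)=(B_{\rm dR}[\log t]\otimes W)^{G_{\Q_p}}. \]
This is a filtered space of dimension $\dim W$, with a nilpotent operator $\nu$ that preserves the filtration. The functors $D$ and $\gr D$ are exact tensor functors, and $\nu$ is a tensor derivation. The representation $W$ is de Rham if and only if $\nu=0$. With suitable sign conventions, its Sen operator is identified with the operator that acts on $\gr^iD(W)$ as $i+\gr\nu$.

Let $\cR$ be the Robba ring over $E$ and put $\Delta(W)=D_{\rm rig}(W)[1/t]$. The $(\varphi,\Gamma)$-modules over $\cR[1/t]$ form an abelian category, in which objects of rank one are simple. For $a\in E^\times$ let $\Delta_a$ be the object of rank one with a $\Gamma$-invariant basis on which $\varphi$ acts by $a$. The $\Delta_a$ are pairwise non-isomorphic. The pair $(D(W),\nu)$ depends only on $\Delta(W)$, through a functor that is exact on successive extensions of the $\Delta_a$. We still denote this functor by $D$.

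We say that $W$ is \emph{ordered} if $\Delta(W)$ has an increasing filtration with successive quotients $\Delta_{a_1},\dots,\Delta_{a_d}$, where $v(a_1)\le\dots\le v(a_d)$. This property passes to direct sums, tensor products and duals, by using the natural filtrations indexed by the values of $v$. It passes to subquotients because the $\Delta_a$ are simple.

\begin{lemma}\label{HTdR}
Let $V$ be a direct summand of the Galois module $\fg$ and let $0\to V\to W\to E\to0$ be an extension. If $W$ is ordered and $\gr\nu=0$ on $\gr D(W)$, then $W$ is de Rham.
\end{lemma}

\begin{proof}
Let $e\in D(W)$ be a lift of $1\in D(E)$. Since $V$ is de Rham, the element
\[ y=\nu(e)\in D(V)\subset\End(D(\rho_x)) \]
does not depend on $e$, and we must show that $y=0$. We make two choices of $e$.

First take $e\in\Fil^0$. The hypothesis gives $y\in\Fil^1$. So $y$ is nilpotent and preserves the Hodge flag.

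Next let $\Delta'\subset\Delta(W)$ be the step of the filtration formed by the pieces $\Delta_a$ with $v(a)\leq0$. The trivial object $\Delta_1$ is not a constituent of $\Delta(W)/\Delta'$, so $\Delta'$ surjects onto $\Delta(E)$. Take $e\in D(\Delta')$. Then $y\in D(\Delta'\cap\Delta(V))$. Since $\rho_x$ is crystalline,
\[ \Delta(\End\rho_x)=\bigoplus_{i,j}\Delta_{\varphi_i/\varphi_j}, \]
and $\Delta'\cap\Delta(V)$ lies in the sum of the terms with $i\leq j$. So $y$ preserves the refinement.

An endomorphism that preserves two opposite flags is diagonalizable. Since $y$ is nilpotent, $y=0$.
\end{proof}

\subsection{The Lie algebra of the image}

\begin{prop}\label{key}
Let $\tau\colon G_\Sigma\to G(B)$ be a deformation of $\rho_x$ to an Artinian local $E$-algebra that is trianguline at $p$ for the refinement of $x$. Write its Sen polynomial as $X\prod_i(X^2-(m_i(x)+w_i)^2)$ with $w_i\in\fm$. Then $\tau$ has a normal form in which $\fu$ is generated, as a Lie algebra, by $\Ad(H)w$.
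\end{prop}

\begin{proof}
By Zariski density, the representations of $\cG$ form a full tensor subcategory of the representations of $G_\Sigma$. Each is a subquotient of a sum of tensor products of the faithful representation $B_K^n$ and its dual. After inverting $t$, the $i$-th graded piece of the triangulation of $B^n$ is a successive extension of copies of $\Delta_{\varphi_i}$. So $B^n$ is ordered, and therefore every representation of $\cG$ is ordered and has integral Sen weights.

The functor $\gr D$ is a fibre functor on the representations of $\cG$. Since $K$ is algebraically closed, it is isomorphic to the forgetful functor. The grading then gives a cocharacter $\tilde\mu$ of $\cG$, and $\gr\nu$ gives an element $\vartheta\in\Lie\cG$ fixed by $\tilde\mu$. We have $\vartheta\in\fu$ because $\rho_x$ is de Rham.

Choose a Levi subgroup containing the image of $\tilde\mu$ and pass to the corresponding normal form. After a further conjugation by $H$ we have $\tilde\mu=\mu$. The weights of $\mu$ on $K^n$ are distinct, so $\vartheta$ is diagonal. The isomorphism of fibre functors is $B_K$-linear on $B_K^n$, by functoriality. Hence the characteristic polynomial of $d\mu+\vartheta$ is the Sen polynomial of $\tau$, and $\vartheta=w$.

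Suppose that $\Ad(H)w$ does not generate the nilpotent algebra $\fu$. Then the $H$-module $\fu/[\fu,\fu]$ has an irreducible quotient $V$ in which $w$ has image zero. As $\fu\subset\fg\otimes\fm_K$, the module $V$ is a direct summand of $\fg$. We obtain a surjection $\cG\to V\rtimes H$. The affine action of $V\rtimes H$ on $V$ gives a non-split extension
\[ 0\to V\to W\to K\to0 \]
of representations of $\cG$, hence of $G_\Sigma$, on which $\vartheta$ acts as zero. By Lemma \ref{HTdR} it is de Rham. This contradicts Lemma \ref{selmer}.
\end{proof}

\begin{thm}\label{local}
Let $\rho$ be a $G$-valued deformation of $\rho_x$ to a complete local Noetherian $E$-algebra $\cO$ that is topologically generated by the traces. Suppose that $\rho$ is trianguline for the refinement of $x$ on all Artinian quotients, and that $w_1,\dots,w_g\in\cO$ are analytically independent. Then $\cO=E[[w_1,\dots,w_g]]$, and $\fL(\rho)$ is conjugate to $\fL(H)$ under $G(\widehat S)$. This applies to $\cO=\cO_x$.
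\end{thm}

\begin{proof}
Apply Proposition \ref{key} to $B=\cO/\fm^N$. By ($**$), the traces lie in the subalgebra generated by the $w_i$. This gives the first assertion.

By Lemma \ref{span}(1), $\fL(\rho\bmod\fm^N)$ is conjugate to $\fL(H)\bmod\fm^N$. The conjugating elements form a coset of an algebraic group. As $N$ varies these cosets satisfy the Mittag-Leffler condition, so they can be chosen compatibly. The last assertion follows from Lemma \ref{tri}.
\end{proof}

\section{The level of the model algebra}\label{model}

We now prove statements (1) to (4) of Theorem \ref{B}. Let $\ft$ be the diagonal Cartan subalgebra and $S=K[w_1,\dots,w_g]=\Sym\ft^*$. Write $\fg=\fh\oplus\fq$, where $\fq$ is the orthogonal complement of $\fh$. Since $\ft$ is the centralizer of $\mu$, we have
\[ \ft=\ft_H\oplus\ft',\qquad \ft_H=\ft\cap\fh,\qquad \ft'=\ft\cap\fq. \]
Thus $\fc(H)$ is generated by $\ft'^*$, and $\widehat S=\widehat S_H\oplus\fc(H)$ with $\widehat S_H=K[[\ft_H^*]]$.

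The algebra $\fL(H)$ has homogeneous generators, so $\fl(H)$ is homogeneous. For $H=G$ the conjugates of $w$ span $\fg\otimes\ft^*$, so $\fl(G)=\widehat S$.

\begin{prop}
Suppose that $H\ne G$.
\begin{enumerate}
\item The ideal $\fc(H)$ is the smallest one modulo which $\rho$ can be conjugated into $H$ by an element congruent to $1$.
\item We have $\fl(H)\subset\fc(H)^2$.
\item If $\fh$ and $\fq$ are non-isomorphic irreducible $\fh$-modules, then $[\fq,\fq]=\fg$ and $\fl(H)=\fc(H)^2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) In normal form, $\rho\bmod\fc(H)$ takes values in $H$. Conversely, suppose that $\rho\bmod\fa$ can be conjugated into $H$. Then $\fL(H)\bmod\fa$ lies in a free direct summand of rank $\dim\fh$. This summand contains $\fh$, so it is $\fh\otimes\widehat S/\fa$. It also contains $w$, so $\fc(H)\subset\fa$.

(2) The space
\begin{equation}\label{M}
\fh\otimes\bigl(\widehat S_H+\fc(H)^2\bigr)\ \oplus\ \fq\otimes\fc(H)
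\end{equation}
is a closed $H$-stable Lie algebra containing $\fh$ and $w$. So it contains $\fL(H)$, and
\[ \fl(H)\subset\fc(H)\cap(\widehat S_H+\fc(H)^2)=\fc(H)^2. \]

(3) If $[\fq,\fq]\subset\fq$, then $\fq$ is a proper non-zero ideal of $\fg$. If $[\fq,\fq]\subset\fh$, then $\fh$ is fixed by an involution in $\Aut(\fg)=G$, contrary to Lemma \ref{irr}. So the $\fh$-submodule $[\fq,\fq]$ is all of $\fg$.

The conjugates of $w$ span $\fh\otimes\ft_H^*\oplus\fq\otimes\ft'^*$. Since $[\fh,\fh]=\fh$, $[\fh,\fq]=\fq$ and $[\fq,\fq]=\fg$, together with $\fh$ they generate \eqref{M} topologically.
\end{proof}

Part (3) applies to $\mathfrak{so}_5=\Sym^2\oplus\Sym^6$ and to $\mathfrak{so}_7=\fg_2\oplus K^7$.

The next proof uses the trace identity of Razmyslov and Zubrilin from the theory of rings with polynomial identities; compare \cite[Section 13.9]{MR}.

\begin{prop}
The ideal $\fl(H)$ is non-zero.
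\end{prop}

\begin{proof}
Let $F$ be the fraction field of $S$. Let $R\subset\End(\fg)\otimes S$ be the unital $K$-algebra generated by $\ad\fh$ and $\ad w$. It preserves $\fL(H)$.

\emph{Step 1: $R$ spans $\End(\fg)\otimes F$ over $F$.} Let $\fk$ be the $F$-Lie algebra generated by $\fh$ and $w$. The roots take distinct values on $w$. So $\fk$ is the sum of a subspace of $\ft\otimes F$ and of the root spaces for a set $\Psi$ of roots. In $F^n$, the weight spaces for $0$ and for the short roots in $\Psi$ span a $\fk$-stable subspace. Since $\fh$ is irreducible, $\Psi$ contains all short roots. Hence $\fk=\fg\otimes F$, and the claim follows from Burnside's theorem.

\emph{Step 2: the traces of elements of $R$ generate $S$.} It is enough to show that the linear forms $\Tr((\ad d\mu)^j\ad w)$, $j\geq0$, span $\ft^*$. Suppose that they all vanish at $u\in\ft$. Then $\sum_\gamma\gamma(u)z^{\langle\gamma,\mu\rangle}=0$, where $\gamma$ runs over the roots. Put
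\[ \chi(z)=\sum_\epsilon z^{\langle\epsilon,\mu\rangle},\qquad \psi(z)=\sum_\epsilon\epsilon(u)z^{\langle\epsilon,\mu\rangle}, \]
where $\epsilon$ runs over the weights of $K^n$. As $\fg=\bigwedge^2K^n$, the relation reads $\chi(z)\psi(z)=\psi(z^2)$. If $\psi$ has finite order $r$ at $z=1$, comparing leading terms gives $n=2^r$, which is absurd. So $\psi=0$. The $\langle\epsilon,\mu\rangle$ are distinct, so $u=0$.

\emph{Step 3.} Let $d=\dim\fg$ and $e=d^2$. The Capelli polynomial
\[ C(a;b)=\sum_{\sigma\in\mathfrak S_e}\mathrm{sgn}(\sigma)\,b_0a_{\sigma(1)}b_1\cdots a_{\sigma(e)}b_e \]
does not vanish identically on $d\times d$ matrices. By Step 1, the $K$-span $I$ of its values on $R$ is a non-zero two-sided ideal of $R$. Since $C$ is multilinear and alternating in $d^2$ variables,
\[ \sum_iC(a_1,\dots,za_i,\dots,a_e;b)=d\,\Tr(z)\,C(a;b). \]
By Step 2, $I$ is an $S$-module, hence an ideal of $SR$. By Step 1, $SR\supset s\End(\fg)\otimes S$ for some $s\ne0$. Multiplying a non-zero element of $I$ on both sides, we find $s'\neq0$ with $I\supset s'\End(\fg)\otimes S$. Applying $I$ to a non-zero element of $\fh$ gives $\fg\otimes s'S\subset\fL(H)$. Taking closures, $s'\in\fl(H)$.
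\end{proof}

Finally let $H$ be the principal $\PGL_2$. Then $\fg=\bigoplus_{i=1}^gV_i$ with $V_i=\Sym^{4i-2}$ and $V_1=\fh$. Each $V_i\cap\ft$ is a line. Let $y_1,\dots,y_g$ be the corresponding coordinates on $\ft$, so that $\fc(H)=(y_2,\dots,y_g)$. For a non-zero tuple $a=(a_2,\dots,a_g)$ of non-negative integers, let $\fg_a\subset\fg$ be the span of the iterated brackets with exactly $a_i$ entries from $V_i$.

\begin{prop}
For the principal $\PGL_2$, the ideal $\fl(H)$ is generated by the monomials $y_2^{a_2}\cdots y_g^{a_g}$ such that $\fg_a=\fg$. In particular $y_2^N\notin\fl(H)$ if $N<(2g-1)/3$.
\end{prop}

\begin{proof}
The conjugates of $w$ span $\bigoplus_iy_iV_i$. Every $\fh$-submodule $V$ of $\fg$ satisfies $[\fh,V]=V$. So the coefficient of $y_1^jy^a$ in $\fL(H)$ is $\fg_a$ if $a\neq0$, and $\fh$ if $a=0$.

It remains to see that the condition $\fg_a=\fg$ persists when $a$ increases, which holds if $[V_i,\fg]=\fg$. The orthogonal of $[V_i,\fg]$ is the centralizer of $V_i$, which is a sum of some of the $V_j$. Let $e,f\in\fh$ be the standard nilpotent matrices. Then $e^{2i-1}\in V_i$ and $f^{2j-1}\in V_j$ do not commute, as one sees on a highest or a lowest weight vector of $K^n$. So the centralizer is zero.

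For the last assertion, brackets of $N$ elements of $V_2$ have weights at most $6N$, whereas $V_g$ has highest weight $4g-2$.
\end{proof}

\section{Galois level and congruence ideal in genus 2}\label{genus2}

From now on $g=2$. An irreducible subalgebra of $\mathfrak{so}_5$ is either $\fg$ or a principal $\mathfrak{sl}_2$. So $H$ is either $G$ or the principal $\PGL_2$, and in the second case $\fq=\Sym^6$.

For a representation $\tau$ with values in $G(B)$, put
\[ Q(\tau)=\End_B(\fg\otimes B)/B[\Ad\tau(G_\Sigma)],\qquad \fc(\tau)=\Ann_BQ(\tau). \]
The next lemma shows that $\fc(\tau)$ has the Galois-theoretic property that characterizes the symmetric cube congruence ideal in \cite[Proposition 15.2]{Co}.

\subsection{Finite-dimensional coefficients}

\begin{lemma}\label{shape}
Let $B$ and $\tau$ be as in Section 3, with $B$ generated over $\Q_p$ by the traces, and put $\fc=\fc(\tau)$.
\begin{enumerate}
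\item If $H=G$, then $\fG(\tau)=\fg\otimes B$ and $\fc=B$.
\item If $H=\PGL_2$, then in normal form
\[ \fL(\tau)=\fh\otimes B_1\oplus\fq\otimes\fc_K, \]
where $B_1\subset B_K$ is a subalgebra with $B_1+\fc_K=B_K$ and $\fc_K^2\subset B_1$. The level of $\fL(\tau)$ is $B_1\cap\fc_K$. Moreover $\fc_K$ is the smallest ideal modulo which $\tau$ can be conjugated into $\PGL_2$.
\end{enumerate}
In both cases the formation of $\fc$ commutes with quotients of $B$.
\end{lemma}

\begin{proof}
(1) In normal form $\fL(\tau)=\fg\otimes B_1$ for a subalgebra $B_1$, and ($**$) gives $B_1=B_K$. Now use Lemma \ref{span}(2). We have $Q(\tau)=0$ by the lemmas of Burnside and Nakayama.

(2) As an $\fh$-module, $\fL(\tau)=\fh\otimes B_1\oplus\fq\otimes I$ for subspaces $B_1\ni1$ and $I$. The relations $[\fh,\fh]=\fh$, $[\fh,\fq]=\fq$ and $[\fq,\fq]=\fg$ give
\[ B_1B_1\subset B_1,\qquad B_1I\subset I,\qquad I^2\subset B_1\cap I. \]
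So $B_1+I$ is a subalgebra, and it equals $B_K$ by ($**$). It follows that $I$ and $B_1\cap I$ are ideals, and the second one is the level.

The algebra $B_K[\Ad\cG]$ contains $(\End\fh\oplus\End\fq)\otimes B_K$ and $\ad(\fq\otimes I)$. So it contains both off-diagonal blocks with coefficients in $I$. It is block diagonal modulo $I$. Hence
\[ Q(\tau)\otimes_EK\cong(B_K/I)^{42}. \]
This shows that $I=\fc_K$ and that $\fc$ commutes with quotients.

Modulo $I$ the representation takes values in $\PGL_2$. Conversely, if $\tau$ can be conjugated into $\PGL_2$ modulo $\fa$, then $\Ad\tau\bmod\fa$ preserves a direct summand of rank $3$. So $Q(\tau)\otimes_BB_K/\fa$ is a faithful $B_K/\fa$-module, and $I\subset\fa$.
\end{proof}

\begin{prop}\label{sandwich}
Let $B$ be a finite-dimensional commutative $\Q_p$-algebra and $\tau\colon G_\Sigma\to G(B)$ a representation whose traces generate $B$. Suppose that all its specializations are absolutely irreducible with distinct Sen weights. Then the level of $\fG(\tau)$ lies between $\fc(\tau)^2$ and $\fc(\tau)$.
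\end{prop}

\begin{proof}
Write $B=\prod_jB_j$ with $B_j$ local of residue field $E_j$, and $\tau=(\tau_j)$. By Lemmas \ref{irr}, \ref{span} and \ref{shape}, it suffices to show that $\fG(\tau)=\prod_j\fG(\tau_j)$.

Let $\fs_j$ be the reduction of $\fG(\tau_j)$. It is simple with centroid $E_j$. A Levi subalgebra of $\fG(\tau)$ surjects onto $\fs_j$ through exactly one of its simple factors, say $\fs^{(j)}$.

Suppose that $\fs^{(j)}=\fs^{(k)}$ with $j\neq k$. Then the image of $\fG(\tau)$ in $\fs_j\times\fs_k$ is the graph of a Galois-equivariant isomorphism, which is semilinear for an isomorphism $\sigma\colon E_j\to E_k$. The character of the irreducible five-dimensional representation is an intrinsic function on $\Aut(\fs_j)$. So $\sigma$ carries the residual traces of $\tau_j$ to those of $\tau_k$. This is impossible, since the traces generate $E_j\times E_k$.

Hence, for $k\ne j$, the factor $\fs^{(j)}$ maps into the nilpotent radical of $\fG(\tau_k)$, and so to zero. Therefore $\fG(\tau)$ contains $[\fs^{(j)},\fG(\tau)]=\fG(\tau_j)$.
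\end{proof}

\subsection{Families}

Consider a family as in Theorem \ref{A}. The ring $\J$ is a two-dimensional Noetherian domain, finite over $\Lambda_h[1/p]$. Residual irreducibility gives a representation $\rho\colon G_\Sigma\to G(\J)$, by \cite[Theorem 2.22]{Ch} and self-duality, and all its specializations are absolutely irreducible. This is the only use of the residual hypothesis.

As in \cite[Section 8]{Co}, let
\[ \B=\varprojlim_\fa\J/\fa,\qquad \fG=\varprojlim_\fa\fG(\rho\bmod\fa), \]
where $\fa$ runs over the ideals of finite codimension. The Galois level $\fl$ is the largest ideal of $\J$ with $\fl\cdot\fg(\B)\subset\fG$. The congruence ideal is $\fc=\fc(\rho)$. Each $\fG(\rho\bmod\fa)$ is perfect, so it coincides with the intersection of $\mathfrak{sp}_4$ with the Lie algebra of the four-dimensional representation.

\begin{thm}\label{global}
The conclusions of Theorem \ref{A} hold. In the situation of part (2), we have $\fl=\fc^2$ at every point where $V(\fc)$ is a reduced Cartier divisor.
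\end{thm}

\begin{proof}
We first check that the traces generate $B=\J/\fa$. Let $B'$ be the $\Q_p$-algebra that they generate. The Sen operator lies in the $\C_p$-span of the image of $\rho$. So the traces of its powers lie in $B\cap(B'\otimes\C_p)=B'$, and $B'$ contains $m_1^2+m_2^2$ and $m_1^2m_2^2$. On a regular disc these two functions define an injective \'etale map to the plane. They therefore generate every finite-dimensional quotient of $\Lambda_h[1/p]$, and $B'=B$.

Annihilators of finite modules commute with completion. By the last assertion of Lemma \ref{shape}, the image of $\fc$ in $\J/\fa$ is then $\fc(\rho\bmod\fa)$. Proposition \ref{sandwich}, applied to all $\fa$, gives $\fc^2\subset\fl\subset\fc$.

At a point of $V(\fc)$ the Sen operator lies in a principal $\mathfrak{sl}_2$, so its eigenvalues are of the form $0,\pm a,\pm2a$. Thus $V(\fc)$ lies over the four lines
\[ m_1=\pm2m_2,\qquad m_2=\pm2m_1. \]
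In particular $\fc\neq0$. This proves (1).

In (2), the disc meets the line $m_1=2m_2$, and we claim that it meets none of the other three. This is clear for a small disc. For $p\ge7$, note that $(m_1,m_2)$ identifies the disc with a coset of $U\times U$, where $U$ is a disc centred at $0$. The determinants of the form $m_1-2m_2$ against the other three forms are $\pm3,\pm4,\pm5$, which are $p$-adic units. So a disc meeting a second line would contain $(0,0)$ and would not be regular.

Let $P\supset\fc$ be a prime of height one. The curve $V(P)$ is finite over the one-dimensional disc $m_1=2m_2$, so it surjects onto it. Choose $x\in V(P)$ of weight $(2k'-1,k'+1)$, with $k'$ very large and $p$-adically close to $k$ in weight space. All the points of the family above $x$ are good with $v=v_p$, so they define the same refinement of $\rho_x$.

The ring $\widehat\J_x$ is topologically generated by the traces, and it injects into the product of the completed local rings of the family at those points. By Lemma \ref{tri} and ($*$), it satisfies the hypotheses of Theorem \ref{local}. Using Section \ref{model} and Lemma \ref{span}(2), we get
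\[ \widehat\J_x=E[[w_1,w_2]],\qquad \fc\widehat\J_x=(w_1-2w_2),\qquad \fl\widehat\J_x\subset(w_1-2w_2)^2. \]
The last inclusion is an equality by (1). Hence $\J_x$ is regular, $\fc\J_x=P\J_x$ and $\fl\J_x=P^2\J_x$. Localizing at $P$ gives the multiplicities.

It follows that $\fl/\fc^2$ is a submodule of finite length of $\fc/\fc^2$. Where $V(\fc)$ is a reduced Cartier divisor, $\fc/\fc^2$ is an invertible module on a reduced curve, so it has no non-zero submodule of finite length.
\end{proof}

\section{The isolated symmetric cube points}\label{isolated}

We prove Theorem \ref{C}. The symmetric cube lift of $f$ is a cuspidal Siegel eigenform of weight $(2k-1,k+1)$ (see \cite[Section 10]{Co}). Its monodromy group $H$ is the principal $\PGL_2$.

Choose Frobenius eigenvectors $X,Y$ of $D_{\rm cris}(\rho_f)$. Since $\rho_f$ is not split at $p$, weak admissibility shows that the Hodge line is not an eigenline. We rescale $X$ and $Y$ so that it is spanned by $X+Y$.

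We identify $D(\fg)$ with the symplectic algebra of the space of binary cubic forms, and Borel subalgebras with symplectic flags. The Hodge flag is given by divisibility by the powers of $X+Y$. The eight refinements are given by orderings of the monomials $X^{3-i}Y^i$. Up to exchanging $X$ and $Y$, the orderings of the indices $i$ are
\[ (0,1,2,3),\qquad(0,2,1,3),\qquad(1,0,3,2),\qquad(1,3,0,2). \]
A non-zero combination of $j$ monomials is never divisible by $(X+Y)^j$, so all of them are non-critical.

As $\alpha/\beta$ is not a root of unity, the five Frobenius eigenvalues $(\alpha/\beta)^j$, $|j|\le2$, are distinct, and $v(\alpha/\beta)$ can be given either sign. So the two points of the first type are good, and Theorem \ref{B} gives the result for them.

Let $x$ be one of the other six points. Let $\fa\subset D(\fg)$ be the Cartan subalgebra preserving the refinement and the Hodge flag.

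\begin{lemma}\label{proj}
Both projections $\fa\to D(\fh)$ and $\fa\to D(\fq)$ are injective.
\end{lemma}

\begin{proof}
The eigenlines of $\fa$ are spanned by forms $P_1,\dots,P_4$, where $P_j$ is a combination of the first $j$ monomials and is divisible by $(X+Y)^{j-1}$. Thus $P_4=(X+Y)^3$. Under the isomorphism $\mathfrak{sp}_4\cong\Sym^2(\Sym^3)$, the algebra $\fa$ has basis $P_1\cdot P_4$ and $P_2\cdot P_3$. Up to a scalar, the projection to $D(\fh)\cong\Sym^2$ is the transvectant
\[ (P,Q)=P_{XX}Q_{YY}-2P_{XY}Q_{XY}+P_{YY}Q_{XX}. \]
With $Z=X+Y$, direct computation gives:
\[
\begin{array}{c|ccc|cc}
 & P_1 & P_2 & P_3 & (P_1,P_4) & (P_2,P_3)\\ \hline
(0,2,1,3) & X^3 & X(X-Y)Z & XZ^2 & 36XZ & 8YZ\\
(1,0,3,2) & X^2Y & X^2Z & (2X-Y)Z^2 & 12(Y-2X)Z & -12(2X+Y)Z\\
(1,3,0,2) & X^2Y & Y(X-Y)Z & (2X-Y)Z^2 & 12(Y-2X)Z & -24(X+2Y)Z
\end{array}
\]
In each row the last two entries are linearly independent. So the first projection is injective.

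A non-zero element of the kernel of the second projection would be a semisimple element of $\mathfrak{sl}_2$ with eigenvectors $P_1,\dots,P_4$. These would then be monomials in two linear forms. But in each row they involve at least three non-proportional linear factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\fm$ be the maximal ideal of $\cO_x$ and let $B=\cO_x/\fm^2$. By Lemma \ref{tri}, $\rho$ is trianguline over $B$. As in \cite{BHS}, the operator $\nu$ on $D(B^5)$ preserves both the Hodge filtration and the flag given by the triangulation. It is $B$-linear and vanishes modulo $\fm$. Hence
\[ \nu\in\fa\otimes\fm/\fm^2. \]

Let $\xi$ be a non-zero linear form on $\fm/\fm^2$. The corresponding first-order deformation is non-trivial, because the traces generate $\cO_x$. By Lemma \ref{selmer} it is not de Rham, so $\xi(\nu)\neq0$. The element $\xi(\nu)\in\fa$ is semisimple, with eigenvalues $0,\pm\xi(w_1),\pm\xi(w_2)$ in the five-dimensional representation. Therefore $w_1$ and $w_2$ span $\fm/\fm^2$. They are analytically independent, so $\cO_x=E[[w_1,w_2]]$, and the tensor $\nu$ has rank two.

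Now identify the fibre functor $D$ with the forgetful functor over $K$. Then $\nu$ belongs to $\fu$. Lemma \ref{shape}(2) applies, since its proof only needs the traces to generate $B_K$ over $K$. It gives
\[ \fu=\fh\otimes(B_1\cap\fm_K)\oplus\fq\otimes\fc_K. \]
By Lemma \ref{proj} both components of $\nu$ have rank two. So $B_1=B_K$ and $\fc=\fm/\fm^2$.

For $B=\cO_x/\fm^N$ with $N\geq2$, the subalgebra $B_1$ then surjects onto $(\cO_x/\fm^2)_K$, so it equals $B_K$. Likewise $\fc=\fm/\fm^N$ by Nakayama's lemma. The level $B_1\cap\fc_K$ is thus the maximal ideal for every $N$, and $\fl_x=\fc_x=(w_1,w_2)$.
\end{proof}

\end{document}
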